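# PHASE TRANSITIONS IN THE MEAN-FIELD BLUME–EMERY–GRIFFITHS MODEL, FROM THE CANONICAL TO THE MICROCANONICAL ENSEMBLE

Claude

*Autonomous unpublished manuscript*

Ellis, Otto and Touchette determined the canonical equilibrium macrostates of the mean-field Blume–Emery–Griffiths model and described the microcanonical ones on the basis of numerical calculations. We extend their theorems to the model in contact with a heat bath of arbitrary heat capacity $\alpha\in[0,\infty]$ per spin. The case $\alpha=\infty$ is the canonical ensemble, and the case $\alpha=0$ proves their microcanonical phase diagram. For every $\alpha$ there is a single, strictly monotone transition curve, which an explicit tricritical point divides into a second-order part and a first-order part. We also find the exact region in which the canonical and microcanonical ensembles are nonequivalent, and we prove three conjectures of Ellis, Machta and Otto on the canonical first-order curve.

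**1. Introduction.** The mean-field Blume–Emery–Griffiths (BEG) model [4], also known in the form considered here as the Blume–Capel model, is a standard example of a system whose phase diagram depends on the ensemble. Its spins $\omega_1,\dots,\omega_n$ take values in $\Lambda=\{-1,0,1\}$, and for an interaction strength $K>0$ its energy per particle is

$$h_{n,K}(\omega)=\frac1n\sum_{i=1}^n\omega_i^2-K\Big(\frac1n\sum_{i=1}^n\omega_i\Big)^2 .$$

The main theorems of Ellis, Otto and Touchette ([9], Theorems 3.1 and 3.2) concern the canonical ensemble. As $K$ increases at a fixed inverse temperature $\beta$, the set of equilibrium macrostates bifurcates exactly once. The bifurcation is continuous if $\beta\le\log4$ and discontinuous if $\beta>\log4$. Later rigorous work on limit theorems [6], asymptotics of the magnetization [8] and mixing times [13] builds on this description.

The microcanonical phase diagram was predicted by Barré, Mukamel and Ruffo [2] from a Landau expansion and numerical maximization of the entropy. They found a shifted tricritical point, negative specific heat and temperature jumps. The macrostates were computed numerically in [10]. Section 4 of [9] formulates the expected bifurcations without proof, and there even the statement that at most three macrostates coexist is an assumption. Expansions and numerical methods have since been applied to the Gaussian ensemble, which interpolates between the two classical ensembles [11], and to the model with a biquadratic coupling [12]. We know of no proof of the global microcanonical phase diagram.

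In this paper we prove it as one case of a theorem on the finite-bath ensembles [5], which are indexed by a heat capacity $\alpha\in[0,\infty]$. Theorems 3.1 and 3.2 show that the bifurcation structure found in [9] for $\alpha=\infty$ holds for every $\alpha$, with $\log4$ replaced by the root of an explicit equation. Theorem 3.3 shows that the transition curve is strictly monotone. This converts statements about varying $K$ into statements about varying temperature or energy, a step that in [9] rests on computed graphs even for the canonical ensemble.

The difficulty is that the microcanonical variational problem has stable stationary points that never become equilibrium macrostates, so local stability does not identify the right branch. We use two devices. The first is an explicit parametrization of a *principal branch* of stationary points. This branch does not depend on $\alpha$, and stability changes at most once along it. The second is to exchange the frequencies of the spin values $0$ and $1$, which preserves the entropy. Combined with the second-order conditions and the canonical theorems of [9], this comparison forces every magnetized equilibrium macrostate onto the principal branch. No proof relies on machine computation.

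A further contribution is a parametric formula for the canonical first-order curve. It proves Conjectures 1–3 of [8]. It also shows that the curve tends to $1$ as $\beta\to\infty$, a limit left open in [9]; low-temperature asymptotics of this kind were obtained in another parametrization in [3], Section 3.4.

The paper is organized as follows. Section 2 defines the ensembles and recalls the results of [9] that we use. Section 3 states and proves the main theorems. Section 4 specializes them to the microcanonical ensemble and describes the entropy. Section 5 compares the phase diagrams.

**2. Sets of equilibrium macrostates.** Let $\mathcal P$ be the set of probability measures on $\Lambda$, let $\rho$ be the uniform measure, and let $P_n=\rho^{\otimes n}$. The coordinates $q=\mu_1+\mu_{-1}$ and $z=\mu_1-\mu_{-1}$ identify $\mathcal P$ with the triangle $|z|\le q\le1$. Define

$$R(\mu)=\sum_{i\in\Lambda}\mu_i\log(3\mu_i),\qquad f_K(\mu)=q-Kz^2,\qquad m_K=\min f_K=\min(0,1-K).$$

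Then $h_{n,K}$ is the value of $f_K$ at the empirical measure of the spins.

Equilibrium macrostates are the zeros of the rate function in the large deviation principle for the empirical measure [7, 9]. For $\beta>0$, the canonical set $\mathcal E_{\beta,K}$ consists of the minimum points of $R+\beta f_K$. For $u\in[m_K,1]$, the microcanonical set $\mathcal E^{u,K}$ consists of the minimum points of $R$ on $\{f_K=u\}$. The negative of this constrained minimum is the entropy $s_K(u)$.

Now let $0<\alpha<\infty$. Suppose that the spins share a total energy $nE$, where $E>m_K$, with a bath whose density of states at energy $x>0$ is proportional to $x^{\alpha n}$. The law of the spins is then proportional to $(E-h_{n,K})_+^{\alpha n}P_n$. By the theorems of Sanov and Varadhan, the rate function is, up to an additive constant,

$$I(\mu)=R(\mu)+\gamma(f_K(\mu)),\qquad \gamma(u)=\begin{cases}-\alpha\log(E-u),&u<E,\\ \infty,&u\ge E.\end{cases}\tag{2.1}$$

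For $\alpha=0$ we take $\gamma(u)=0$ for $u\le E$ and $\gamma(u)=\infty$ otherwise. In both cases $\mathcal M_\alpha(E,K)$ denotes the set of minimum points of $I$.

We call $(E,K)$ *admissible* if $E>m_K$ and, when $\alpha=0$, also $E<2/3$. The only local minimum point of $R$ is $\rho$, and $f_K(\rho)=2/3$. Hence for admissible pairs every element of $\mathcal M_0(E,K)$ has energy exactly $E$, and

$$\mathcal M_0(E,K)=\mathcal E^{E,K}.\tag{2.2}$$

Every interior point of $\mathcal P$ can be written uniquely as

$$\nu_{\beta,t}=\frac{e^{-t}\delta_{-1}+e^{\beta}\delta_0+e^{t}\delta_1}{e^\beta+2\cosh t},\qquad(\beta,t)\in\mathbb R^2 .$$

At this point $z=q\tanh t$, $\partial R/\partial q=-\beta$ and $\partial R/\partial z=t$. We write $\rho_\beta=\nu_{\beta,0}$ and

$$\theta(\beta)=f_K(\rho_\beta)=\frac2{e^\beta+2},\qquad K^{(2)}(\beta)=\frac1{2\beta\theta(\beta)}=\frac{e^\beta+2}{4\beta}.$$

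To treat all the ensembles together, we parametrize the positive admissible energies by the decreasing function $E_\alpha(b)=\theta(b)+\alpha/b$, $b>0$. Thus $b$ is the inverse temperature of the unmagnetized state. We define

$$\mathcal E^\alpha_{b,K}=\mathcal M_\alpha(E_\alpha(b),K)\quad(0\le\alpha<\infty),\qquad \mathcal E^\infty_{b,K}=\mathcal E_{b,K}.$$

For $E=E_\alpha(b)$, the function $\gamma$ equals, up to a constant,

$$\gamma_{\alpha,b}(u)=-\alpha\log\big(1-b(u-\theta(b))/\alpha\big)_+ .\tag{2.3}$$

This is nonincreasing in $\alpha$, and strictly decreasing in $\alpha$ when $u<\theta(b)$. Its limit as $\alpha\to0$ is the microcanonical $\gamma$, and its limit as $\alpha\to\infty$ is $b(u-\theta(b))$.

We use the following results from [9] (Theorems 3.1, 3.2, 3.5, 3.8 and 3.13, and Lemmas 3.7 and 3.10). Let

$$c_\beta(t)=\log\big(1+\theta(\beta)(\cosh t-1)\big),\qquad F_{\beta,K}(t)=\frac{t^2}{4\beta K}-c_\beta(t),$$

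so that $c_\beta'(t)$ is the mean $z$ of $\nu_{\beta,t}$.

THEOREM 2.1 ([9]). (a) *If $0<\beta\le\log4$, then $c_\beta'''<0$ on $(0,\infty)$. If $\beta>\log4$, then $c_\beta'''$ has exactly one positive zero, at which it changes from positive to negative.*

(b) *$\mathcal E_{\beta,K}$ consists of the measures $\nu_{\beta,t}$ for which $t$ minimizes $F_{\beta,K}$. At a nonzero minimum point, $F''_{\beta,K}>0$.*

(c) *There is a number $K_\infty(\beta)$ such that the set of minimum points of $F_{\beta,K}$ is $\{0\}$ for $K<K_\infty(\beta)$ and a nonzero pair $\{\pm t\}$ for $K>K_\infty(\beta)$. If $\beta\le\log4$, then $K_\infty(\beta)=K^{(2)}(\beta)$, and at this value the set is $\{0\}$. If $\beta>\log4$, then $K_\infty(\beta)<K^{(2)}(\beta)$, and at this value the set is $\{0,\pm t\}$ with $t>0$.*

**3. Structure of the sets of equilibrium macrostates.** We first define the tricritical point. Write $\theta=\theta(b)$ and $w=b(1-\theta)$. The function $w$ is increasing and equals $1$ at a point $b^\circ\in(\log4,2)$. Since $(b\theta)'=\theta(1-w)$, the function $K^{(2)}$ is strictly decreasing on $(0,b^\circ]$ and strictly increasing on $[b^\circ,\infty)$. For $b>\log 4$, let

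$$A(b)=\frac{3\theta(1-w)^2}{1-3\theta}-b\theta w.\tag{3.1}$$

On $(\log4,b^\circ]$ the first term decreases from $\infty$ to $0$, while $b\theta w$ is positive and increasing. Hence for $0\le\alpha<\infty$ there is a unique $b_\alpha\in(\log4,b^\circ)$ with $A(b_\alpha)=\alpha$. We set $b_\infty=\log4$ and $K_\alpha^{\rm tri}=K^{(2)}(b_\alpha)$. Then $b_\alpha$ is strictly decreasing in $\alpha$, and $K^{\rm tri}_\alpha$ is strictly increasing.

In the next three theorems $\nu^+=\nu^+(b,K)$ denotes a measure with positive mean, depending on $\alpha$, and $\nu^-$ denotes its reflection.

THEOREM 3.1. *Let $0\le\alpha\le\infty$ and $0<b\le b_\alpha$, and define $K_\alpha(b)=K^{(2)}(b)$.*

(a) *For $0<K\le K_\alpha(b)$, $\mathcal E^\alpha_{b,K}=\{\rho_b\}$.*

(b) *For $K>K_\alpha(b)$, $\mathcal E^\alpha_{b,K}=\{\nu^+,\nu^-\}$.*

(c) *The bifurcation is continuous: $\nu^\pm(b',K)\to\rho_b$ as $(b',K)\to(b,K_\alpha(b))$.*

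THEOREM 3.2. *Let $0\le\alpha\le\infty$ and $b>b_\alpha$. There is a number $K_\alpha(b)\in(1,K^{(2)}(b))$ with the following properties.*

(a) *For $0<K<K_\alpha(b)$, $\mathcal E^\alpha_{b,K}=\{\rho_b\}$.*

(b) *For $K=K_\alpha(b)$, $\mathcal E^\alpha_{b,K}=\{\rho_b,\nu^+,\nu^-\}$.*

(c) *For $K>K_\alpha(b)$, $\mathcal E^\alpha_{b,K}=\{\nu^+,\nu^-\}$.*

(d) *The bifurcation is discontinuous: $\nu^\pm(b,K)\to\nu^\pm(b,K_\alpha(b))\ne\rho_b$ as $K\downarrow K_\alpha(b)$.*

THEOREM 3.3. *Let $0\le\alpha\le\infty$.*

(a) *$K_\alpha$ is a continuous, strictly decreasing bijection from $(0,\infty)$ onto $(1,\infty)$, and it is real analytic for $b\ne b_\alpha$.*

(b) *Near each point where it is defined, $\nu^+$ is the restriction of a real analytic function of $(b,K)$. For fixed $K$ its mean is strictly increasing in $b$.*

(c) *If $\alpha<\alpha'\le\infty$ and $b>b_{\alpha'}$, then $K_{\alpha'}(b)<K_\alpha(b)$.*

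For $\alpha=\infty$, Theorems 3.1 and 3.2 are the theorems of [9], and we use that case to prove the others. Section 3.1 sharpens the canonical result. Section 3.2 gives the first- and second-order conditions for a minimum. Section 3.3 analyzes the principal branch, and Section 3.4 shows that no other branch matters. The proofs are completed in Section 3.5.

Throughout we use the functions $\ell(t)=t\coth t$ and $L(t)=\coth t-1/t$. The function $L$ is increasing, and $L(t)/t=\sum_{k\ge1}2/(t^2+k^2\pi^2)$ decreases strictly from $1/3$. Since $\ell=1+tL$, we have for $t>0$

$$0<\ell'<2L,\qquad \ell'=t-\ell L<t,\qquad t\ell'=\ell-t^2/\sinh^2t<\ell.\tag{3.2}$$

3.1. *The canonical first-order curve.* Let $\chi_\beta(t)=tc_\beta'(t)-2c_\beta(t)$. If $t=2\beta Kc'_\beta(t)$, then direct substitution gives

$$(R+\beta f_K)(\nu_{\beta,t})-(R+\beta f_K)(\rho_\beta)=F_{\beta,K}(t)=\tfrac12\chi_\beta(t).\tag{3.3}$$

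The equation $\chi_\beta=0$ also governs the optimal sub-Gaussian constant of a symmetric three-point law [1]. For $\tau>0$, let $\kappa=\kappa(\tau)$ be the unique positive solution of

$$\frac{\kappa}{1-e^{-\kappa}}=\tau\coth\tau.\tag{3.4}$$

PROPOSITION 3.4. (a) *For $\beta>\log4$, $\chi_\beta$ has a unique positive zero $2\tau$. The map $\beta\mapsto\tau$ is a real analytic, increasing bijection from $(\log4,\infty)$ onto $(0,\infty)$, and*

$$e^\beta=\frac{4\sinh^2\tau}{e^\kappa-1}-2,\qquad K_\infty(\beta)=\frac{\tau^2}{\beta\kappa}.\tag{3.5}$$

(b) *As $\beta\to\infty$, $K_\infty(\beta)=1+e^{-\beta}/\beta+O(e^{-2\beta})$.*

(c) *For $\beta>\log 4$ and $K=K_\infty(\beta)$, the latent heat $\lambda=\theta(\beta)-f_K(\nu_{\beta,2\tau})$ is positive.*

(d) *$K_\infty$ is a continuous, strictly decreasing bijection from $(0,\infty)$ onto $(1,\infty)$.*

PROOF. (a) We have $\chi_\beta(0)=\chi'_\beta(0)=0$ and $\chi_\beta''=tc_\beta'''$. By Theorem 2.1(a), $\chi_\beta$ has no positive zero if $\beta\le\log4$. If $\beta>\log4$, it has at most one, and such a zero is simple. The zero exists by Theorem 2.1(c) and (3.3), it is analytic in $\beta$ because it is simple, and $K_\infty(\beta)=\tau^2/(\beta c_\beta(2\tau))$.

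Since $c'_\beta(2\tau)=(1-e^{-c_\beta(2\tau)})\coth\tau$, the equation $\chi_\beta(2\tau)=0$ is equivalent to $c_\beta(2\tau)=\kappa(\tau)$. This in turn is equivalent to

$$\theta(\beta)=\Theta(\tau):=\frac{e^{\kappa}-1}{2\sinh^2\tau},$$

which gives (3.5). As $\tau\to0$ we have $\kappa\sim2\tau^2/3$, so $\Theta\to1/3$. As $\tau\to\infty$ we have $\Theta\to0$, because $\kappa<\tau+1$. By the preceding paragraph, the continuous function $\Theta$ omits the value $1/3$ and takes each value in $(0,1/3)$ exactly once. It is therefore a decreasing bijection onto $(0,1/3)$.

(b) Put $\varepsilon=e^{-\tau}$ and $d=\tau-\kappa$. The left side of (3.4) equals $\kappa+\kappa/(e^\kappa-1)$, so $d\to0$ and then $d=O(\tau\varepsilon)$. By (3.5),

$$\beta=\tau+d-\varepsilon+O(\tau\varepsilon^2),\qquad \beta\kappa=\tau^2-\tau\varepsilon+O(\tau^2\varepsilon^2).$$

Thus $K_\infty=1+\varepsilon/\tau+O(\varepsilon^2)$, while $e^{-\beta}/\beta=\varepsilon/\tau+O(\varepsilon^2)$.

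(c) and (d). At $\nu_{\beta,2\tau}$ we have $1-q=(1-\theta)e^{-\kappa}$ and $Kz^2=\kappa/\beta$. Moreover, $\partial_\beta c_\beta=-(1-\theta)(1-e^{-c_\beta})$, and $t^2/(4\beta c_\beta(t))$ is stationary in $t$ at $2\tau$. Hence

$$\lambda=\frac\kappa\beta-(1-\theta)(1-e^{-\kappa}),\qquad \frac{K_\infty'(\beta)}{K_\infty(\beta)}=-\frac\lambda\kappa.\tag{3.6}$$

We claim that $\lambda>0$ whenever $K_\infty(\beta)\ge1$. In that case $\kappa/\beta\ge\kappa^2/\tau^2=(1-e^{-\kappa})^2\coth^2\tau$. With $x=e^\kappa$, this gives

$$\frac{\lambda}{1-e^{-\kappa}}\ge\frac1x\Big[\frac{(x-1)(x+2)}{2\sinh^2\tau}-1\Big].$$

For $x>1$ define $y=y(x)>0$ by $2\sinh^2y=(x-1)(x+2)$, that is, $\cosh2y=x^2+x-1$. We must show that $y>\tau$. By (3.4), this is the inequality

$$p(x):=(1-1/x)\,\ell(y)-\log x=y\sqrt{\frac{x^2-1}{x(x+2)}}-\log x>0 .$$

Now $p(1+)=0$. Using $\sinh^22y=(x^2-1)x(x+2)$, we find

$$x(x+2)\,p'(x)=\frac{y(2+\cosh2y)}{\sinh2y}-\frac32 .$$

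This is positive by the hyperbolic Cusa–Huygens inequality, which follows from the expansion

$$s(2+\cosh s)-3\sinh s=\sum_{k\ge2}\frac{(2k-2)s^{2k+1}}{(2k+1)!}.$$

The claim is proved.

By (3.6), $K_\infty'<0$ at every $\beta>\log4$ where $K_\infty\ge1$. By (b), $K_\infty>1$ for all large $\beta$. There can therefore be no largest solution of $K_\infty(\beta)=1$ in $(\log4,\infty)$, and so $K_\infty>1$, $\lambda>0$ and $K'_\infty<0$ on this interval. Finally, (3.5) gives $K_\infty(\beta)\to3/(2\log4)=K^{(2)}(\log4)$ as $\beta\downarrow\log4$. Together with the monotonicity of $K^{(2)}$ on $(0,\log 4]$, this proves (d). □

3.2. *Stationary points and their stability.* In Sections 3.2–3.4 we assume that $\alpha<\infty$ and that $(E,K)$ is admissible. Part (a) of the next lemma is the usual supporting-line argument for equivalence of ensembles [7].

LEMMA 3.5. (a) *If $\nu\in\mathcal E_{\beta,K}$ and $E=f_K(\nu)+\alpha/\beta$, then $\mathcal M_\alpha(E,K)=\{\mu\in\mathcal E_{\beta,K}:f_K(\mu)=f_K(\nu)\}$. In particular, $\mathcal E^\alpha_{b,K}=\{\rho_b\}$ for $K\le1$.*

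(b) *Every $\mu\in\mathcal M_\alpha(E,K)$ has the form $\nu_{\beta,t}$ with $\beta>0$ and*

$$t=2\beta Kz,\qquad E=f_K(\mu)+\alpha/\beta.\tag{3.7}$$

*Moreover, $u=f_K(\mu)$ lies in $(m_K,2/3)$ and $\mu\in\mathcal M_0(u,K)$. These last two assertions also hold for canonical equilibrium macrostates.*

(c) *If $(E_n,K_n)\to(E,K)$, $\mu_n\in\mathcal M_\alpha(E_n,K_n)$ and $\mu_n\to\mu$, then $\mu\in\mathcal M_\alpha(E,K)$.*

(d) *If $K\ge K_\infty^{\rm tri}$ and $\nu_{\beta,t}\in\mathcal M_\alpha(E,K)$, then $\nu_{\beta,t}\in\mathcal E_{\beta,K}$.*

PROOF. (a) Write $I=(R+\beta f_K)+(\gamma(f_K)-\beta f_K)$, and note that $\gamma(u)-\beta u$ has its unique minimum at $u=E-\alpha/\beta$. The last assertion follows because $K_\infty>1$.

(b) By (a) we may assume that $K>1$. Moving mass $\varepsilon$ to an unoccupied spin value changes $R$ by $\varepsilon\log\varepsilon+O(\varepsilon)$. For $\alpha>0$ this shows that $\mu$ is an interior point.

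For $\alpha=0$, $\mu$ is not a vertex, because $R$ is maximal exactly at the vertices and $E>m_K$. Suppose that $\mu$ lies inside an edge. If the derivative of $f_K$ along the edge is nonzero at $\mu$, then after moving mass $\varepsilon$ we can restore the energy by a displacement of order $\varepsilon$ parallel to the edge. This lowers $R$, a contradiction. If the derivative is zero, then by concavity the whole edge lies in $\{f_K\le E\}$, so $\mu$ is its midpoint. But the midpoint of the edge $q=1$ has energy $1>E$, and at the other two midpoints the derivative is $1-K\ne0$. Thus $\mu$ is interior.

The equations (3.7) are the first-order conditions. For $\alpha>0$ they give $\beta>0$. For $\alpha=0$ we have $\beta\ge0$ because $q$ may be decreased, and $\beta=0$ would give $\mu=\rho$.

Clearly $\mu$ minimizes $R$ on $\{f_K=u\}$, and $u>m_K$ because $\mu$ is interior. If $\alpha>0$ and $u\ge2/3$, then $I(\rho)<I(\mu)$, which is impossible. Now use (2.2). The same reasoning applies to $R+\beta f_K$.

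(c) For $\alpha>0$, $I$ is jointly continuous in $(\mu,E,K)$ with values in $(-\infty,\infty]$. For $\alpha=0$, we have $f_K(\mu)=E$ and $R(\mu)\le R(\nu)$ whenever $f_K(\nu)<E$. By (b), every element of $\mathcal M_0(E,K)$ is a limit of such measures $\nu$.

(d) By Theorem 2.1 and Proposition 3.4(d), for each $\beta'>0$ all elements of $\mathcal E_{\beta',K}$ have the same energy. By compactness this energy is continuous in $\beta'$. It tends to $2/3$ as $\beta'\to0$ and to $m_K$ as $\beta'\to\infty$. By (b), and by (a) with $\alpha=0$, we have $\nu_{\beta,t}\in\mathcal E_{\beta',K}$ for some $\beta'$. Theorem 2.1(b) then gives $\beta'=\beta$. □

To express the second-order conditions, we attach to $\nu_{\beta,t}$, for $\beta,t>0$, the quantities

$$W=\beta(1-q),\quad N=\frac{L(t)}z-1,\quad V=\beta qW-tz,\quad D_\alpha=(1-W)^2-N(V+\alpha).\tag{3.8}$$

Expanding $D_0$ and using the identities $1-L\coth t=\ell'/t$ and $\ell-tz=(1-q)(\ell+2e^{-\beta}t/\sinh t)$, we obtain

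$$D_0=(1-q)\,\Phi(\beta,t),\qquad \Phi(\beta,t)=\frac{\ell'(t)}t\beta^2-2\beta+\ell(t)+\frac{2te^{-\beta}}{\sinh t}.\tag{3.9}$$

The function $\Phi$ is convex in $\beta$. All these quantities extend continuously to $t=0$, where for $b>\log4$

$$N=\frac1{3\theta(b)}-1>0,\qquad D_\alpha=N\cdot(A(b)-\alpha),\qquad \Phi(b,0)=\tfrac23b^2-2b+1+2e^{-b}.\tag{3.10}$$

A *nondegenerate* minimum point is one with positive definite Hessian. When $\alpha=0$, the terms "local minimum point" and "nondegenerate" refer to the function $z\mapsto R(E+Kz^2,z)$.

LEMMA 3.6. (a) *Let $\nu_{\beta,t}$ satisfy (3.7) with $\beta,t>0$. It is a nondegenerate local minimum point if $D_\alpha>0$, and it is not a local minimum point if $D_\alpha<0$. If $N<0$, then $D_\alpha>0$. If $N>0$, then $\nu_{\beta,t}\notin\mathcal E_{\beta,K}$.*

(b) *Let $E=E_\alpha(b)$. The only solution of (3.7) with $\beta>0$ and $t=0$ is $\rho_b$. It is a nondegenerate local minimum point if $K<K^{(2)}(b)$, and it is not a local minimum point if $K>K^{(2)}(b)$.*

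(c) *If $\nu$ is an isolated point of $\mathcal M_\alpha(E,K)$ and $(E_n,K_n)\to(E,K)$, then for large $n$ there are local minimum points $\nu_n$ for the parameters $(E_n,K_n)$ such that $\nu_n\to\nu$.*

PROOF. In the coordinates $(q,z)$, the Hessian of $R+\beta f_K$ at $\nu_{\beta,t}$ is

$$H=\frac1q\begin{pmatrix}\cosh^2t+q/(1-q)&-\sinh t\cosh t\\-\sinh t\cosh t&\cosh^2t-2\beta Kq\end{pmatrix}.$$

(a) Here $2\beta Kq=\ell(t)$. Put $v=(t/\beta,1)$ and $J=t\sinh t\cosh t/(q(1-q))>0$. Multiplying out and using (3.9), we find

$$\det H=-JN,\qquad v\cdot Hv=JD_0/\beta^2 .$$

For $\alpha=0$ the relevant second derivative is $v\cdot Hv$. For $\alpha>0$ the Hessian of $I$ is $H+(\beta^2/\alpha)\nabla f_K\nabla f_K^{T}$, where $\nabla f_K=(1,-t/\beta)$. Its upper left entry is positive, and its determinant is

$$\det H+(\beta^2/\alpha)\,v\cdot Hv=JD_\alpha/\alpha.$$

This proves the first assertion. If $N<0$, then $H$ is positive definite, so $D_\alpha\ge D_0>0$. If $N>0$, then $H$ is indefinite.

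(b) The first assertion holds because $E_\alpha$ is injective. At $\rho_b$ we have $\nabla f_K=(1,0)$, and $H$ is diagonal with lower right entry $(1-K/K^{(2)}(b))/\theta(b)$.

(c) Minimize over a small closed neighborhood of $\nu$ that contains no other point of $\mathcal M_\alpha(E,K)$. The functions converge uniformly there, so their minimum points converge to $\nu$ and eventually lie in the interior of the neighborhood. □

3.3. *The principal branch.* Put $j=1/(2K)$. For $\beta,t>0$, the equation $t=2\beta Kz$ says that $\beta q=j\ell(t)$. Since $(1-q)/q=e^\beta/(2\cosh t)$, it implies

$$\beta=j\ell(t)+W,\qquad We^{-W}=\Psi(j,t):=\frac{jt}{2\sinh t}\,e^{j\ell(t)}.\tag{3.11}$$

Conversely, each positive root $W$ of the second equation defines a solution $\beta=j\ell+W$ for which $\beta(1-q)=W$. At every solution, (3.2) gives

$$z=jt/\beta,\qquad jtN=\beta L-jt=WL-j\ell'.\tag{3.12}$$

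The function $\Psi$ increases with $j$. For $j\le1/2$ it decreases strictly to $0$ in $t$, because $\partial_t\log\Psi=j\ell'-L<0$.

Fix $K>1$. The set of $t>0$ with $\Psi(j,t)<e^{-1}$ is then an interval $(t_K,\infty)$. On it, (3.11) has a unique root $W(t)\in(0,1)$, which is analytic and satisfies $W'<0$. We call the resulting curve $t\mapsto\nu_{\beta(t),t}$ the *principal branch*. It consists of all solutions of $t=2\beta Kz$ with $\beta,t>0$ and $W<1$. The total energy along it is

$$U_\alpha(t)=f_K+\frac\alpha\beta=\frac{j\ell+\alpha}\beta-\frac{jt^2}{2\beta^2}.$$

Primes in the next lemma denote derivatives along the branch.

LEMMA 3.7. *For $K>1$, the principal branch has the following properties.*

(a) *$z'>0$, and*

$$\beta'=-\frac{jtN}{1-W},\qquad U_\alpha'=-\frac{jtD_\alpha}{\beta^2(1-W)}.\tag{3.13}$$

(b) *$N$ has at most one zero, and $\{N>0\}$ is an initial interval of $(t_K,\infty)$, possibly empty. On this interval $D_\alpha/N$ is strictly increasing. Outside it, $D_\alpha>0$.*

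(c) *If $D_\alpha(t_1)\ge0$, then $D_\alpha(t)>0$ for all $t>t_1$.*

PROOF. (a) Differentiating (3.11) gives $W'=W(j\ell'-L)/(1-W)$. The formula for $\beta'=j\ell'+W'$ then follows from (3.12). Since $t\beta'<jt\ell'<j\ell<\beta$, the function $z=jt/\beta$ has positive derivative.

By (3.2) and (3.12), $\beta\ell'-t=(1-W)(\ell\beta'-t)$. Also $V=j\ell W-jt^2/\beta$. Therefore

$$\beta^2U'_\alpha=j(\beta\ell'-t)-\Big(j\ell+\alpha-\frac{jt^2}\beta\Big)\beta'=-jt(1-W)-(V+\alpha)\beta',$$

which is the second formula in (3.13).

(b) We have $N+1=(\beta/j)\,L(t)/t$. Wherever $N\ge0$ we have $\beta'\le0$ and hence $N'<0$. This proves the first assertion. It also shows that $(1-W)^2/N$ is strictly increasing on $\{N>0\}$. Next,

$$V'=j\ell'\,(W-j\ell)-\frac{2jt}\beta+\Big(j\ell+\frac{jt^2}{\beta^2}\Big)\beta'.$$

Since $\beta(W-j\ell)=W^2-j^2\ell^2<1$ and $0<\ell'<t$, the first term is less than $jt/\beta$. Thus $V'<0$ on $\{N>0\}$, and

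$$D_\alpha/N=(1-W)^2/N-V-\alpha$$

is strictly increasing there. If $N=0$, then $D_\alpha=(1-W)^2>0$. If $N<0$, then $D_\alpha>0$ by Lemma 3.6(a).

(c) This is immediate from (b). □

3.4. *Exclusion of the other stationary points.* The next proposition is the global part of the argument.

PROPOSITION 3.8. *Let $m_K<u<2/3$, and let $\mu=\nu_{\beta,t}\in\mathcal M_0(u,K)$ with $t>0$. Then $K>1$, and $\mu$ lies on the principal branch.*

PROOF. By Lemmas 3.5 and 3.6, we have $K>1$, $\beta>0$, $t=2\beta Kz$ and $\Phi(\beta,t)\ge0$. We must show that $W<1$.

*Step 1. An exchange inequality.* We claim that

$$M:=\int_0^1e^{s\beta+(1-s)t}\,ds\le\frac{4\sinh t}t<\frac{2e^t}t.\tag{3.14}$$

Let $\mu^*$ be obtained from $\mu$ by exchanging $\mu_0$ and $\mu_1$. Then $R(\mu^*)=R(\mu)$. If $f_K(\mu^*)<u$, then $\mu^*$ would belong to $\mathcal M_0(u,K)$, contrary to (2.2). Hence, with $d=\mu_0-\mu_1$,

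$$0\le f_K(\mu^*)-f_K(\mu)=d\,(1-2Kz-Kd)=\frac{d\,(\beta-t)}\beta\Big(1-\frac{tM}{4\sinh t}\Big).$$

If $\beta\ne t$, then $d(\beta-t)>0$ and (3.14) follows. If $\beta=t$, then $M=e^t$, and (3.14) follows from

$$0\le\Phi(t,t)=\frac t{\sinh t}\Big(4e^{-t}-\frac t{\sinh t}\Big).$$

Now suppose that $W\ge1$. For fixed $t$, $W$ is increasing in $\beta>0$. Thus $\beta\ge\beta_1$, where $\beta_1$ is defined by $W(\beta_1,t)=1$, that is, by $(\beta_1-1)e^{\beta_1}=2\cosh t$. Since $\beta_1-1\le e^{\beta_1-2}$, we obtain

$$\beta\ge\beta_1>1+t/2.\tag{3.15}$$

*Step 2. We have $t<2$.* Otherwise put $h=t/2-1\ge0$. By (3.15),

$$M>e^t\int_0^1e^{-sh}\,ds\ge\frac{e^t}{1+h}=\frac{2e^t}t,$$

contrary to (3.14).

*Step 3. We have $\Phi(\beta_1,t)<0$ and $K<13/12$.* The measure $\nu_{\beta_1,t}$ satisfies (3.11) and (3.12) with $W=1$ and with $j$ replaced by $j_1=\beta_1z(\beta_1,t)/t$. Since

$$\Psi(\tfrac12,t)>\Psi(\tfrac12,2)=\frac{e^{\coth2}}{2\sinh2}>e^{-1}=\Psi(j_1,t),$$

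we have $j_1<1/2$. At $(\beta_1,t)$, therefore, $j_1tN=L-j_1\ell'>0$. At the same point $V=q(\beta_1-t\tanh t)>0$, because $\beta_1>1+t/2>t$. Hence $D_0=-NV<0$ there, and $\Phi(\beta_1,t)<0$.

For fixed $t$, $N$ increases with $\beta$. Thus $N(\beta,t)>0$, and $\mu\notin\mathcal E_{\beta,K}$ by Lemma 3.6(a). Lemma 3.5(d) now gives $K<K_\infty^{\rm tri}=3/(2\log4)<13/12$.

*Step 4. We have $\beta>t\coth(t/2)$.* Put $\tau=t/2<1$ and $\beta_2=t\coth\tau=2\ell(\tau)$. Substitution in (3.9) gives

$$\frac{\sinh t}t\,\Phi(\beta_2,t)=2e^{-2\ell(\tau)}-\frac{\ell(\tau)-1}{\sinh^2\tau}.$$

We have $\log(\sinh\tau/\tau)=\int_0^\tau L\le\tau L(\tau)=\ell(\tau)-1$. Therefore

$$2e^{-2\ell(\tau)}\sinh^2\tau\le\frac{2\tau^2}{e^2}<\frac{2\tau^2}{e^2-1}=\tau^2L(1)\le\tau L(\tau)=\ell(\tau)-1 .$$

Thus $\Phi(\beta_2,t)<0$. If $\beta\le\beta_2$, then $\beta\in[\beta_1,\beta_2]$, and convexity gives $\Phi(\beta,t)<0$, which is false. Hence $\beta>\beta_2>2$.

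*Step 5. The contradiction.* Suppose first that $t\le5/4$. We have $K=t(e^\beta+2\cosh t)/(4\beta\sinh t)$. This expression increases with $\beta$ for $\beta\ge2$, since $e^2>2\cosh t$. Hence

$$\frac{8\sinh t}t\Big(K-\frac{13}{12}\Big)\ge e^2+2\cosh t-\frac{26}3\,\frac{\sinh t}t\ge e^2-\frac{20}3-\frac49t^2\ge e^2-\frac{265}{36}>0 .$$

The second inequality holds because all the omitted Taylor coefficients are positive. This contradicts Step 3.

Suppose next that $5/4<t<2$. By Jensen's inequality and Step 4,

$$te^{-t}M\ge te^{(\beta-t)/2}>t\exp\Big(\frac t{e^t-1}\Big).$$

Since $t/(e^t-1)=\ell(t/2)-t/2$, the logarithmic derivative of the right side exceeds $1/t-1/2>0$. At $t=5/4$ the right side exceeds $\frac54e^{1/2}>2$, because $e^{5/4}<7/2$. Thus $M>2e^t/t$, contrary to (3.14). □

PROPOSITION 3.9. *The set $\mathcal M_\alpha(E,K)$ contains at most one measure with positive mean. Such a measure lies on the principal branch and satisfies $D_\alpha>0$.*

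PROOF. By Lemma 3.5(b), Proposition 3.8 and Lemma 3.6(a), such a measure corresponds to a point $t_1$ of the principal branch with $U_\alpha(t_1)=E$ and $D_\alpha(t_1)\ge0$. By Lemma 3.7, $U_\alpha$ is strictly decreasing on $[t_1,\infty)$. This proves uniqueness. In particular, $\mathcal M_\alpha(E,K)$ is finite.

Suppose that $D_\alpha(t_1)=0$. By Lemma 3.7(c), $D_\alpha<0$ to the left of $t_1$ and $D_\alpha>0$ to the right. Hence $E=\max U_\alpha$. Apply Lemma 3.6(c) with $K_n=K$ and $E_n\downarrow E$. For large $n$ the measures $\nu_n$ satisfy (3.7) and have $\beta,t>0$ and $W<1$. They lie on the principal branch and have total energy $E_n>\max U_\alpha$, which is impossible. □

3.5. *Proofs of Theorems 3.1–3.3.* For $\alpha=\infty$, Theorems 3.1, 3.2 and 3.3(a) follow from Theorem 2.1, Proposition 3.4 and compactness. Until the proofs of Theorem 3.3(b) and (c), we take $\alpha<\infty$.

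By Proposition 3.9 and symmetry, $\mathcal E^\alpha_{b,K}$ is one of the sets $\{\rho_b\}$, $\{\nu^+,\nu^-\}$ and $\{\rho_b,\nu^+,\nu^-\}$. We also use the following consequence of the implicit function theorem. A nondegenerate minimum point continues analytically to nearby parameters, and its continuation is the only stationary point in a fixed neighborhood.

PROOF OF THEOREMS 3.1 AND 3.2. By Lemmas 3.5 and 3.6(b), the set of $K$ for which $\rho_b\in\mathcal E^\alpha_{b,K}$ is closed in $(0,\infty)$, contains $(0,K_\infty(b)]$ and is contained in $(0,K^{(2)}(b)]$. Let $K_\alpha(b)>1$ be its maximum.

Suppose that $\nu^+\in\mathcal E^\alpha_{b,K}$ and $K'>K$. Replacing $K$ by $K'$ strictly lowers the energy of $\nu^+$ and does not change that of $\rho_b$. For $\alpha>0$ it follows at once that $\rho_b\notin\mathcal E^\alpha_{b,K'}$. The same is true for $\alpha=0$, since otherwise $\nu^+$ would be a minimum point of energy less than $E$. Consequently,

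$$\mathcal E^\alpha_{b,K}=\{\rho_b\}\ \text{ for }K<K_\alpha(b),\qquad \mathcal E^\alpha_{b,K}=\{\nu^+,\nu^-\}\ \text{ for }K>K_\alpha(b).$$

*The case $b\le b_\alpha$.* Let $K=K^{(2)}(b)$. We show that $\mathcal E^\alpha_{b,K}=\{\rho_b\}$. For $b\le\log4$ this follows from Theorem 2.1 and Lemma 3.5(a).

For $\log4<b\le b_\alpha$ we have $j=b\theta$, and $w=b(1-\theta)<1$ satisfies $we^{-w}=je^j/2=\Psi(j,0+)$. Thus $t_K=0$, and the principal branch starts at $\rho_b$. By (3.10), at $t=0$ we have $N>0$ and $D_\alpha/N=A(b)-\alpha\ge0$. By Lemma 3.7, $D_\alpha>0$ on the whole branch, and so $U_\alpha(t)<U_\alpha(0+)=E_\alpha(b)$ for all $t>0$. By Proposition 3.9, no element of $\mathcal E^\alpha_{b,K}$ has positive mean.

This proves parts (a) and (b) of Theorem 3.1. Part (c) follows from Lemma 3.5(c).

*The case $b>b_\alpha$.* Suppose that $\rho_b\in\mathcal E^\alpha_{b,K}$ for $K=K^{(2)}(b)$. If $b>2$, then $K>(e^2+2)/8>K_\infty^{\rm tri}$. Lemma 3.5(d) gives $\rho_b\in\mathcal E_{b,K}$, contrary to $K_\infty(b)<K^{(2)}(b)$.

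If $b\le2$, then $D_\alpha(b,0)<0$. For $b\le b_0$ this follows from (3.10) and the monotonicity of $A$. For $b_0<b\le2$ it holds because $D_\alpha(b,0)\le D_0(b,0)$, while the convex function $\Phi(\cdot,0)$ vanishes at $b_0$ and equals $2e^{-2}-1/3<0$ at $2$. Apply Lemma 3.6(c) with $E$ fixed and $K_n\downarrow K$. By part (b) of that lemma the measures $\nu_n$ have nonzero mean, which we may take to be positive. By part (a) they satisfy $D_\alpha\ge0$. Since $\nu_n\to\rho_b$, this is a contradiction.

Therefore $K_\alpha(b)<K^{(2)}(b)$, and $\rho_b$ is nondegenerate at $K=K_\alpha(b)$. As $K\downarrow K_\alpha(b)$, the measures $\nu^+(b,K)$ thus stay away from $\rho_b$. By Lemma 3.5(c) and Proposition 3.9, they converge to an element of $\mathcal E^\alpha_{b,K_\alpha(b)}$ with positive mean. This proves Theorem 3.2. □

PROOF OF THEOREM 3.3. (a) Fix a point of the curve $K=K_\alpha(b)$ with $b>b_\alpha$. The three minimum points there are nondegenerate. Continue them analytically, write $\nu^+=\nu_{\beta,t}$, and let $\Delta=I(\nu^+)-I(\rho_b)$. By Lemma 3.5(c), near the chosen point there are three equilibrium macrostates exactly when $\Delta=0$. Stationarity gives $\partial_K\Delta=-\beta z^2$ and $\partial_E\Delta=b-\beta$. Hence $K_\alpha$ is analytic on $(b_\alpha,\infty)$ and satisfies the Clausius–Clapeyron relation

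$$K_\alpha'(b)=E'_\alpha(b)\,\frac{b-\beta}{\beta z^2}.\tag{3.16}$$

Suppose that $\beta=b$. By (3.7), $\nu^+$ and $\rho_b$ have the same energy, and hence the same value of $R$. By (3.3), $\chi_b(t)=0$. Then $K=K_\infty(b)$ and the latent heat vanishes, contrary to Proposition 3.4(c). Thus $K'_\alpha$ has constant sign on $(b_\alpha,\infty)$.

Next, $K_\alpha(b)\to1$ as $b\to\infty$. Otherwise there would be a $K>1$ such that $\rho_b\in\mathcal M_0(\theta(b),K)$ for arbitrarily large $b$. Lemma 3.5(c) would give $\delta_0\in\mathcal M_0(0,K)$, contrary to Lemma 3.5(b). Since $K_\alpha>1$, it follows that $K_\alpha'<0$. By (3.16),

$$\beta<b\quad\text{on the first-order curve.}\tag{3.17}$$

It remains to prove continuity at $b_\alpha$. The limit $K'$ of $K_\alpha(b)$ as $b\downarrow b_\alpha$ is at most $K^{(2)}(b_\alpha)$. If it were smaller, then $\mathcal E^\alpha_{b_\alpha,K'}$ would consist of one nondegenerate point. The equilibrium set would then be a singleton for all nearby parameters, contrary to Theorem 3.2(b). Since $K^{(2)}$ decreases strictly from $\infty$ on $(0,b_\alpha]$, part (a) follows.

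(b) Analyticity follows from Lemma 3.5(c) and the nondegeneracy of all the minimum points wherever $\nu^+$ is defined. For $\alpha<\infty$, the parameter $t$ of $\nu^+$ solves $U_\alpha(t)=E_\alpha(b)$ on the half-line $\{D_\alpha>0\}$. Both functions are strictly decreasing, so $t$ increases with $b$. For $\alpha=\infty$, nondegeneracy is given by Theorem 2.1. In this case Lemma 3.5(b), Proposition 3.8 and Lemma 3.6(a) place $\nu^+$ on the half-line $\{N\le0\}$ of the principal branch, where $\beta(t)$ is strictly increasing. In both cases the assertion follows from $z'>0$.

(c) Let $K=K_{\alpha'}(b)<K^{(2)}(b)$. The function $R+\gamma_{\alpha',b}(f_K)$ is minimized exactly at $\rho_b$ and $\nu^\pm$. We have $f_K(\nu^\pm)<\theta(b)$, by (3.7) and (3.17) if $\alpha'<\infty$ and by Proposition 3.4(c) if $\alpha'=\infty$. The monotonicity of (2.3) in $\alpha$ now gives $\mathcal E^\alpha_{b,K}=\{\rho_b\}$. By Theorems 3.1 and 3.2, $K<K_\alpha(b)$. □

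**4. The microcanonical equilibrium macrostates and entropy.** For $\alpha=0$ and $u=\theta(b)$, Theorems 3.1 and 3.2 are the two bifurcation statements proposed in Section 4 of [9]. By (3.10), $b_0$ is the smaller root of

$$2b^2-6b+3+6e^{-b}=0.$$

This is the tricritical equation of [2], and it gives $b_0\approx1.3998$ and $K_0^{\rm tri}\approx1.0813$. The equation has a second root in $(2,3)$, beyond which a local expansion would again suggest a continuous bifurcation. Theorem 3.2 shows that the equilibrium bifurcation remains discontinuous there.

We now fix $K$ and cover all energies. Let $\sigma_u$ be the symmetric measure with $q=u$. We omit the endpoint $u=m_K$, where the constraint set consists of vertices of $\mathcal P$.

THEOREM 4.1. (a) *If $K\le1$, then $\mathcal E^{u,K}=\{\sigma_u\}$ for $0<u\le1$.*

(b) *If $K>1$, define $u_c=\theta(K_0^{-1}(K))$. Then $\mathcal E^{u,K}=\{\sigma_u\}$ for $u_c<u\le1$, and $\mathcal E^{u,K}=\{\nu^+,\nu^-\}$ for $1-K<u<u_c$. On the latter interval $\nu^+$ is analytic in $u$, and its mean is strictly decreasing.*

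(c) *If $K\ge K_0^{\rm tri}$, then $\mathcal E^{u_c,K}=\{\sigma_{u_c}\}$, and $\nu^\pm\to\sigma_{u_c}$ as $u\uparrow u_c$. If $1<K<K^{\rm tri}_0$, then $\mathcal E^{u_c,K}$ has three elements, namely $\sigma_{u_c}$ and the limits of $\nu^\pm$.*

PROOF. If $u\ge2/3$ and $f_K(\mu)=u$, then $q\ge u$, and so $R(\mu)\ge R(\sigma_q)\ge R(\sigma_u)$. Equality holds throughout only for $\mu=\sigma_u$. For $0<u<2/3$ we apply Theorems 3.1–3.3. For $1-K<u\le0$ there is no symmetric interior measure of energy $u$, and we apply Proposition 3.9. Analyticity and monotonicity on all of $(1-K,u_c)$ follow from $U_0(t)=u$, $U_0'<0$ and $z'>0$. □

The next theorem confirms the negative specific heat and the temperature jump predicted in [2].

THEOREM 4.2. *Let $K>1$.*

(a) *$s_K$ is analytic on $(1-K,u_c)$. There is a point $u_0\in(1-K,u_c]$ such that $s_K''<0$ on $(1-K,u_0)$, while $s_K''$ is positive and strictly increasing on $(u_0,u_c)$.*

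(b) *If $K\ge K_\infty^{\rm tri}$, then $u_0=u_c$. If $K_0^{\rm tri}\le K<K_\infty^{\rm tri}$, then $u_0<u_c$.*

(c) *If $K\ge K_0^{\rm tri}$, then $s_K'(u_c-)=s_K'(u_c+)$. If $K<K_0^{\rm tri}$, then $s_K'(u_c-)<s'_K(u_c+)$.*

PROOF. By stationarity and (3.13), on $(1-K,u_c)$ we have

$$s_K'(u)=\beta,\qquad s_K''(u)=\beta^2N/D_0 .$$

Here $D_0>0$, and $t$ decreases as $u$ increases. On $\{N>0\}$, $\beta$ decreases and $D_0/N$ increases with $t$. Part (a) thus follows from Lemma 3.7(b). We have $u_0>1-K$ because the canonical equilibrium macrostates at large $\beta$ satisfy $N\le0$.

If $K\ge K_\infty^{\rm tri}$, then $N\le0$ at every $\nu^+$, by Lemmas 3.5(d) and 3.6(a). If $K_0^{\rm tri}\le K<K_\infty^{\rm tri}$, then as $u\uparrow u_c$ the measure $\nu^+$ tends to $\rho_b$ with $b>\log4$, where $N>0$ by (3.10). This proves (b).

Finally, $s'_K(u_c+)=b$, where $\theta(b)=u_c$. Part (c) follows from Theorem 4.1(c) and (3.17). □

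For $K<K_0^{\rm tri}$, the computations in [2] indicate that the interval $(u_0,u_c)$ disappears as $K$ decreases. We do not locate the value of $K$ at which this happens.

**5. Comparison of the phase diagrams.** Theorems 3.1–3.3 determine the phase transitions at fixed $K$ in every ensemble. For $K\le1$ there is no transition. For $K>1$ there is exactly one, at $b=K_\alpha^{-1}(K)$. It is continuous if $K\ge K_\alpha^{\rm tri}$ and discontinuous if $1<K<K_\alpha^{\rm tri}$. In particular, the first-order range of $K$ begins at $1$, rather than at $0$ as written in Section 5 of [9].

As $\alpha$ increases from $0$ to $\infty$, $K_\alpha^{\rm tri}$ increases from $K_0^{\rm tri}$ to $K_\infty^{\rm tri}=3/(2\log4)\approx1.0820$. For $K$ between these values, write $K=K^{(2)}(b)$ with $\log4<b<b_0$. The transition is then continuous exactly when the heat capacity of the bath satisfies $\alpha\le A(b)$.

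We next identify the region of nonequivalence observed numerically in [10]. For $1<K<K_\infty^{\rm tri}$, let $\bar\beta=K_\infty^{-1}(K)$, $u_+=\theta(\bar\beta)$ and $u_-=u_+-\lambda$, where $\lambda>0$ is the latent heat (3.6) at $\bar\beta$.

THEOREM 5.1. *Let $m_K<u<2/3$.*

(a) *If $1<K<K_\infty^{\rm tri}$ and $u_-<u<u_+$, then $\mathcal E^{u,K}$ is disjoint from $\mathcal E_{\beta,K}$ for every $\beta>0$.*

(b) *If $1<K<K_\infty^{\rm tri}$ and $u=u_\pm$, then $\mathcal E^{u,K}$ is a proper subset of $\mathcal E_{\bar\beta,K}$.*

(c) *In all other cases, $\mathcal E^{u,K}=\mathcal E_{\beta,K}$ for some $\beta>0$.*

PROOF. By Theorem 2.1 and Proposition 3.4, the elements of $\mathcal E_{\beta,K}$ have a common energy unless $1<K<K_\infty^{\rm tri}$ and $\beta=\bar\beta$. In that case the energies are $u_-$ and $u_+$. Adding the minimality inequalities at two values of $\beta$ shows that the energy is nonincreasing in $\beta$. By compactness it is continuous away from $\bar\beta$ and has one-sided limits $u_\pm$ at $\bar\beta$. Its limits at $0$ and $\infty$ are $2/3$ and $m_K$. The theorem now follows from Lemma 3.5(a) with $\alpha=0$. □

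We close with the behavior of the canonical first-order curve at $\beta_c=\log4$. Using Ginzburg–Landau polynomials, Ellis, Machta and Otto ([8], Conjectures 1–3) predicted the three relations in the next theorem.

THEOREM 5.2. *The restriction of $K_\infty$ to $(\beta_c,\infty)$ extends analytically to a neighborhood of $\beta_c$, and its right-hand derivatives satisfy*

$$K_\infty'(\beta_c)=(K^{(2)})'(\beta_c),\qquad K''_\infty(\beta_c)=(K^{(2)})''(\beta_c)-\frac5{4\beta_c},\qquad K'''_\infty(\beta_c)>0 .$$

PROOF. Put $\varepsilon=1-3\theta$ and $x=t^2$. The cumulants of $\rho_\beta$ of orders $2,4,6,8$ are

$$\theta,\qquad\theta-3\theta^2,\qquad\theta-15\theta^2+30\theta^3,\qquad\theta-63\theta^2+420\theta^3-630\theta^4 .$$

Hence $G(x,\varepsilon)=2c_\beta(t)/(\theta t^2)$ is analytic near $(0,0)$, and

$$G=1+\frac{\varepsilon x}{12}-\frac{(2+5\varepsilon)x^2}{1080}+\frac{x^3}{6048}+O\big((|x|+|\varepsilon|)^4\big).$$

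By the implicit function theorem, $\partial_xG=0$ has an analytic solution $x(\varepsilon)=45\varepsilon/2+O(\varepsilon^2)$. For small $\varepsilon>0$, $\sqrt{x(\varepsilon)}$ is the unique positive zero of $\chi_\beta$. Therefore

$$\frac{K^{(2)}(\beta)}{K_\infty(\beta)}=G(x(\varepsilon),\varepsilon)=1+\frac{15}{16}\varepsilon^2-\frac{825}{1792}\varepsilon^3+O(\varepsilon^4),$$

which provides the analytic extension. With $h=\beta-\beta_c$ we have $\varepsilon=\frac23h-\frac19h^2+O(h^3)$, and so

$$K_\infty(\beta)=K^{(2)}(\beta)\Big[1-\frac5{12}h^2+\frac{185}{672}h^3+O(h^4)\Big].$$

Since $K^{(2)}(\beta)=(e^h+\frac12)/\beta$, the first two relations follow. With $r=1/\beta_c$ we also obtain

$$K_\infty'''(\beta_c)=\tfrac{219}{224}r+\tfrac34r^2+6r^3-9r^4 .$$

This is positive, because $r<3/4$ implies $9r^4-6r^3<\frac34r^2$. □
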